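\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\title[A short proof of Honda's conic bundle theorem]{A short proof of Honda's conic bundle theorem for Moishezon twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ol}{\overline}
\newcommand{\proofend}{\hfill$\square$}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\begin{abstract}
N.\,Honda proved that certain twistor spaces on $n\mathbf{CP}^2$ with $\mathbf C^*$-action are bimeromorphic to conic bundles $xy=t^2P_0P_5\cdots P_{n+2}$ over the resolution of a quartic surface.
His proof rests on an explicit elimination of the base locus of the anticanonical system.
We give a proof in which the twistor space is never blown up.
We show directly that each of $(n-2)$ fixed twistor lines lies on an anticanonical divisor which splits into two conjugate components.
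The coordinates $x$ and $y$ are built from these components, and the equation follows from an identity of divisors on one rational surface.
\end{abstract}

\maketitle

\section{Introduction}
The twistor spaces of C.\,LeBrun \cite{LB91} on $n\mathbf{CP}^2$ are bimeromorphic to conic bundles over a quadric surface, with an equation of the form $xy=t^2P_1\cdots P_n$ (see also H.\,Kurke \cite{Ku92}).
In 2007 N.\,Honda \cite{Hon07} found another series of Moishezon twistor spaces which can be described in this way.
They carry a $\mathbf C^*$-action, and their anticanonical map $\Phi$ is a quotient map onto a quartic surface $\mathscr T\subset\mathbf{CP}^4$.
His main theorem \cite[Theorem 3.1]{Hon07} gives a projective model as a conic bundle over the minimal resolution of $\mathscr T$.
Its discriminant consists of a cycle of six rational curves and $(n-2)$ nodal anticanonical curves $\mathscr C_j$.

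To prove this, Honda makes $\Phi$ into a morphism.
He blows up a cycle of eight curves, chooses small resolutions of the eight resulting double points, and blows up four more curves.
He then computes the normal bundles of two exceptional divisors, maps the new threefold to the projectivization of a direct image sheaf, and determines the discriminant.
His later generalization \cite{Hon08a} also proceeds through an explicit, though partial, elimination of the base locus.

In this paper we prove the theorem without these operations.
It is noted in \cite{Hon07} that the inverse image of $\mathscr C_j$ turns out in the end to have two components.
We prove this first, on the twistor space itself, and deduce the equation from it.
The closest earlier argument is in \cite{Hon08b}, where projective models for Joyce metrics are obtained from sums of divisors of degree one.
In our situation those divisors only produce $\mathbf C^*$-invariant functions, and the components just mentioned supply the missing coordinate.

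In Section 2 we introduce the twistor spaces and prove what we need about $\Phi$ (Prop.\,\ref{prop-ac} and \ref{prop-lines}).
This material is essentially known.
The reducible half-anticanonical divisors are found by the method of Pedersen--Poon and Kreu\ss ler (see \cite[Prop.\,3.7]{Kr98}), the anticanonical sections are those of \cite{Hon07}, and the device of checking linear equivalences on a single surface is used in \cite{Hon08a}.

In Section 3 we find the curves $\mathscr C_j$ by means of an involution on a twistor line (Prop.\,\ref{prop-node}), show that their inverse images split (Prop.\,\ref{prop-split}), and write down the bimeromorphic map (Theorem \ref{thm-1}).
Section 4 contains a remark on conventions and a comparison with the original proof.
No result of \cite{Hon07} or of its sequels is assumed.

\bigskip\noindent
{\bf Notations and Conventions.}
For a twistor space $Z$ we write $\sigma$ for the real structure and $F$ for $(-1/2)K_Z$.
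A bar denotes the conjugate of a divisor, a section or a function under $\sigma$.
Twistor lines are always real, and the degree of a divisor is its intersection number with a twistor line; so $F$ has degree two.
The divisor of a section or function $h$ is written $(h)$.
A $\mathbf C^*$-action is compatible with $\sigma$ if $\sigma(s\cdot p)=\ol s^{\,-1}\cdot\sigma(p)$; the subgroup $U(1)$ then permutes the twistor lines.
`Invariant' means $\mathbf C^*$-invariant, and $h$ has weight $k$ if $h(s\cdot p)=s^kh(p)$.
We use freely that the action can be linearized near a fixed point.
The index $i$ always runs over $1,\dots,4$, and $j$ over $5,\dots,n+2$.

\section{The twistor spaces and their anticanonical maps}

Fix $n\ge4$ and distinct numbers $w_5,\dots,w_{n+2}\in\mathbf C^*$.
Give $\mathbf{CP}^1\times\mathbf{CP}^1$ the real structure $(z,w)\mapsto(1/\ol z,-1/\ol w)$ and the action $s\cdot(z,w)=(sz,w)$.
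Blow up the points $(0,0)$ and $(0,w_j)$ together with their conjugates.
Let $C_2$ and $A_j$ be the exceptional curves over $(0,0)$ and $(0,w_j)$, and let $C_1$, $C_4$ and $A'_j$ be the strict transforms of $\{z=0\}$, $\{w=0\}$ and $\{w=w_j\}$.
Finally blow up $C_2\cap C_4$ and its conjugate, with exceptional curves $C_3$ and $\ol C_3$.
We call the resulting surface $S$, and keep the names of all the curves.
The cycle
$$
C=C_1+C_2+C_3+C_4+\ol C_1+\ol C_2+\ol C_3+\ol C_4
$$
is anticanonical on $S$, and $C_1^2=1-n$, $C_2^2=C_4^2=-2$, $C_3^2=-1$.
This is the surface of \cite[Section 2]{Hon07}.
(The condition $w_j\ne\infty$ corresponds to the cycle having eight components, as it does there.)

The function $w$ is a morphism $S\to\mathbf{CP}^1$.
Its fibers over $0$ and $\infty$ are $f:=C_2+2C_3+C_4$ and $\ol f$.
Its fiber $f_j$ over $w_j$ is a chain joining $C_1$ to $\ol C_1$.
This chain is $A_j+A'_j$, unless $w_j$ is antipodal to some $w_k$, in which case it is $A_j+A'_j+\ol A_k$.
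The points
$$
q_1=\ol C_4\cap C_1,\quad q_2=C_1\cap C_2,\quad q_3=C_2\cap C_3,\quad q_4=C_3\cap C_4,\quad q_j=A_j\cap A'_j
$$
are fixed by the action.
The pair $q_i,\ol q_i$ cuts $C$ into two halves $H_i$ and $\ol H_i$, where
\begin{align*}
H_1&=C_1+C_2+C_3+C_4,& H_2&=C_2+C_3+C_4+\ol C_1,\\
H_3&=C_3+C_4+\ol C_1+\ol C_2,& H_4&=C_4+\ol C_1+\ol C_2+\ol C_3.
\end{align*}
Put $B=\ol C_4+2C_1+C_2$.
The divisor of $z$ is $C_1+C_2+C_3+\sum A_j$ minus its conjugate.
Comparing coefficients, we obtain three identities of divisors:
\begin{align}
(w)&=f-\ol f=H_3+\ol H_4-\ol H_1-\ol H_2,\label{id-w}\\
(z)&=H_1-H_4+\textstyle\sum_j(A_j-\ol A_j),\label{id-z}\\
\ol B+f&=H_2+H_3.\label{id-B}
\end{align}

\begin{prop}\label{prop-S}
The only member of $|-K_S|$ is $C$.
The members of $|-2K_S|$ are the sums of $B+\ol B$ and two fibers of $w$.
In particular $\dim H^0(-2K_S)=3$.
\end{prop}

\noindent Proof.
From $mC$ $(m=1,2)$ subtract in turn $C_1$, $C_2$, $\ol C_4$ and, if $m=2$, $C_1$ once more.
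The intersection numbers of these curves with the divisors from which they are subtracted are $m(3-n)$, $-1$, $-1$ and $3-n$.
These are negative, so all the curves are fixed components, and likewise their conjugates.
What remains is the rigid divisor $C_3+\ol C_3$ if $m=1$, and $f+\ol f$ if $m=2$.
\proofend

\bigskip
{\em From now on, $Z$ is a twistor space on $n\mathbf{CP}^2$ with a holomorphic $\mathbf C^*$-action compatible with $\sigma$, and $S$, with the above action and real structure, is a real invariant member of $|F|$.}
These are the hypotheses of Honda's theorem.

Recall the standard facts that $H^1(\mathscr O_Z)=0$, that non-zero effective divisors on $Z$ have positive degree, that real divisors have even degree, and that $D+\ol D\in|F|$ for any effective divisor $D$ of degree one (cf.\,\cite{Hi81,Kr98}).
By Prop.\,\ref{prop-S} and the sequence $0\to\mathscr O_Z\to F\to-K_S\to0$, the system $|F|$ is a pencil whose base scheme is $C$.
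We also quote three general results.
\begin{itemize}
\item[(a)] A real irreducible member of $|F|$ is smooth \cite[Lemma 2.1]{PP94}.
\item[(b)] The restriction ${\rm Pic}\,Z\to{\rm Pic}\,S$ is injective \cite[Lemma 3.1]{Kr98}.
\item[(c)] If $D$ is an effective divisor of degree one, then $D\cap S$ is connected \cite[Lemma 3.2]{Kr98}.
\end{itemize}
In \cite{Kr98}, $S$ is any smooth member of $|F|$ and the scalar curvature is assumed positive.
Positivity is automatic here by \cite[Prop.\,2.4]{Kr99}, since $|F|$ is a pencil with irreducible general member.

Each of the next two lemmas will be used twice.

\begin{lemma}\label{lem-ext}
Let $\Delta$ be an invariant divisor on $Z$ which does not have $S$ as a component.
If $\Delta|_S=(h)$ for a rational function $h$ of weight $k$ on $S$, then $h$ extends to a meromorphic function of weight $k$ on $Z$ with divisor $\Delta$.
\end{lemma}

\noindent Proof.
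By (b), $\Delta$ is the divisor of a function, which we scale so that it restricts to $h$.
As $\Delta$ is invariant, each $s\in\mathbf C^*$ multiplies this function by a constant.
Restriction to $S$ shows that the constant is $s^k$.
\proofend

\begin{lemma}\label{lem-irr}
If a morphism from a smooth compact connected surface to a smooth curve $R$ has a section, then its general fiber is irreducible.
\end{lemma}

\noindent Proof.
The finite map $R'\to R$ in the Stein factorization has a section and $R'$ is irreducible, so $R'=R$.
Hence the general fiber is smooth and connected.
\proofend

\bigskip
For $1\le k\le n+2$ let $L_k$ be the twistor line through $q_k$.

\begin{prop}\label{prop-fs}
(i) The pencil $|F|$ has four distinct members $S_i=S_i^++S_i^-$, where $S_i^+$ and $S_i^-$ are conjugate divisors of degree one and $S_i^+|_S=H_i$.
(ii) Every member of $|F|$ is invariant.
(iii) Each $L_j$ is disjoint from $C$, lies on no member of $|F|$, and is pointwise fixed.
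(iv) For every $p$ in a neighborhood of $C_1$ in $Z$, the point $s\cdot p$ tends to a point of $C_1$ as $s\to0$.
\end{prop}

\noindent Proof.
Since $q_k$ is fixed, $L_k$ is preserved by $U(1)$ and hence by $\mathbf C^*$.
An invariant irreducible curve in $S$ is $C_1$, $\ol C_1$ or a component of a fiber of $w$, and none of these is real.
So $L_k\not\subset S$, and $L_k$ meets $S$ exactly at $q_k$ and $\ol q_k$, transversally.

All sections of $F$ vanish at $q_i$ and $\ol q_i$.
Therefore exactly one member $S_i$ contains $L_i$, and by uniqueness it is real and invariant.
It is singular at $q_i$, since $L_i$ and the two branches of $C$ have independent tangents there.
By (a) it is a sum of two divisors of degree one, which are conjugate because neither can be real.
Both contain the real curve $L_i$.
Their restrictions to $S$ thus contain $q_i$ and $\ol q_i$, add up to $C$, and are connected by (c).
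So they are $H_i$ and $\ol H_i$, which proves (i).
The action on the pencil has four fixed points and hence is trivial, which proves (ii).

As $q_j\notin C$, the line $L_j$ misses $C$.
So the pencil defines a double covering $L_j\to\mathbf{CP}^1$.
The connected group $\mathbf C^*$ preserves its fibers by (ii), and (iii) follows.

At a general point of $C_1$, every line in the normal space of $C_1$ in $Z$ is tangent to a member of the pencil.
By (ii), $s$ acts on this space as a scalar.
The scalar is $s$, since $z$ is a local equation of $C_1$ in $S$.
Weights are constant along the fixed curve $C_1$, so both normal weights are one everywhere on it.
This gives (iv).
\proofend

\bigskip
Choose real sections $u_i$ of $F$ defining $S_i$, scaled so that $u_3=u_1-u_2$ and $u_4=u_1+\alpha u_2$ with $\alpha\in\mathbf R\setminus\{0,-1\}$.
By \eqref{id-w} and Lemma \ref{lem-ext}, $w$ extends to an invariant meromorphic function on $Z$, still written $w$, whose divisor is $S_3^++S_4^--S_1^--S_2^-$.
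Hence
$$
y_0=u_1u_2,\quad y_1=u_1^2,\quad y_2=u_2^2,\quad y_3=u_1u_2\,w,\quad y_4=u_3u_4/w
$$
are holomorphic sections of $-K_Z$, and
\begin{equation}\label{y34}
(y_3)=S_1^++S_2^++S_3^++S_4^-,\qquad (y_4)=S_1^-+S_2^-+S_3^-+S_4^+.
\end{equation}

\begin{prop}\label{prop-ac}
(i) The sections $y_0,\dots,y_4$ form a basis of $H^0(-K_Z)$.
The anticanonical map $\Phi$ is invariant, and its image is the quartic surface $\mathscr T\subset\mathbf{CP}^4$ given by
\begin{equation}\label{T}
y_1y_2=y_0^2,\qquad y_3y_4=y_0\{y_1-\alpha y_2+(\alpha-1)y_0\}.
\end{equation}
(ii) On every smooth member $S'$ of $|F|$, the function $w$ defines a morphism to $\mathbf{CP}^1$ with irreducible general fiber.
\end{prop}

\noindent Proof.
The sequence $0\to F\to-K_Z\to-2K_S\to0$ gives $\dim H^0(-K_Z)\le2+3$.
The sections $y_0,y_1,y_2$ are independent and have constant ratios on $S$, while $y_3/y_0$ and $y_4/y_0$ restrict to non-zero multiples of $w$ and $w^{-1}$.
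So we have a basis, and the ratios of its elements are invariant.
The equations \eqref{T} hold, the second being $y_3y_4=u_1u_2u_3u_4$.
They define an irreducible surface with birational coordinates $u_1/u_2$ and $w$.
These two functions are algebraically independent on $Z$, because the first is constant on $S$ and the second is not.
This proves (i).

The surface $S'$ is a smooth deformation of $S$, hence connected.
Since $S_i|_{S'}=C$, we have $S_i^+|_{S'}=H_i$ and $S_i^-|_{S'}=\ol H_i$.
So $w$ has divisor $f-\ol f$ on $S'$ as well.
Its zeros and poles are disjoint and $f\cdot C_1=1$.
Thus $w$ is a morphism with section $C_1$, and Lemma \ref{lem-irr} applies.
\proofend

\begin{rmk}{\em
We have $-1<\alpha<0$ as in \cite{Hon07}, although we shall not use this.
Indeed, for $p\in C$ exactly one member of $|F|$ contains the twistor line through $p$.
It is real, depends continuously on $p$, and equals $S_i$ only if $p\in H_i\cap\ol H_i=\{q_i,\ol q_i\}$.
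Moving $p$ along $C_1$ and $C_2$ shows that $S_1$ and $S_3$ are the two neighbors of $S_2$ on the circle of real members.
The claim follows, since $u_1/u_2$ takes the values $0,\infty,1,-\alpha$ on $S_1,\dots,S_4$.
}\end{rmk}

The geometry of $\mathscr T$ can be read from \eqref{T}.
In each of the charts $y_3=1$ and $y_4=1$ it is the cone $y_1y_2=y_0^2$, so it has two nodes.
Elsewhere it is smooth, since the binary quartic $u_1u_2u_3u_4$ has simple roots.
Let $\tilde{\mathscr T}\to\mathscr T$ be the minimal resolution, and let $\Gamma$ and $\ol\Gamma$ be the $(-2)$-curves over $(0,0,0,0,1)$ and $(0,0,0,1,0)$.
By adjunction $-K_{\tilde{\mathscr T}}$ is the pullback of the hyperplane class, and we regard linear forms in $y_0,\dots,y_4$ as sections of both $-K_Z$ and $-K_{\tilde{\mathscr T}}$.
The function $u_1/u_2$ makes $\tilde{\mathscr T}$ a conic bundle over $\mathbf{CP}^1$ with sections $\Gamma$ and $\ol\Gamma$.
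The fiber over $u_i=0$ is a pair of conjugate $(-1)$-curves $\ell_i^++\ell_i^-$.
We label them so that $\ell_1^+,\ell_2^+,\ell_3^+,\ell_4^-$ are the lines in $\{y_3=0\}$; these are the ones which meet $\Gamma$.
For $1\le i,k\le4$, the linear form $u_iu_k$ has on $\tilde{\mathscr T}$ the divisor
\begin{equation}\label{uu}
(u_iu_k)=\Gamma+\ol\Gamma+\ell_i^++\ell_i^-+\ell_k^++\ell_k^-.
\end{equation}

\begin{prop}\label{prop-lines}
(i) On $Z\setminus C$, $\Phi$ is a holomorphic map to $\tilde{\mathscr T}\setminus(\Gamma\cup\ol\Gamma)$, and $\Phi^*\ell_i^\pm=S_i^\pm$.
(ii) $\Phi$ maps no divisor to a point.
In particular $\Phi(S_i^\pm)=\ell_i^\pm$.
\end{prop}

\noindent Proof.
The first claim holds because $y_1$ and $y_2$ have no common zero outside $C$.
We have $\Phi^*(\ell_i^++\ell_i^-)=S_i^++S_i^-$, and \eqref{y34} tells us which summand is which.

Suppose that $\Phi$ is constant on $D\setminus C$ for an irreducible divisor $D$.
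Then $D$ lies in a member of $|F|$, so $D$ or $D+\ol D$ belongs to $|F|$.
After conjugating if necessary, $D\supset C_3$.
By \eqref{y34}, $y_4$ is the only coordinate which does not vanish at a general point of $C_3$.
So $\Phi$ is holomorphic there and takes a node of $\mathscr T$ as its value.
By continuity this is also its value on $D\setminus C$, contrary to (i).
\proofend

\section{Defining equations of the conic bundles}

We begin with the images of the fixed twistor lines.
That twistor lines have nodal images in $\mathscr T$ was discovered in \cite{Hon10}, and the exclusion of a cusp below is as in \cite{Hon07}.

\begin{prop}\label{prop-node}
The curve $\mathscr C_j:=\Phi(L_j)$ avoids the nodes of $\mathscr T$ and is the divisor of a real linear form $P_j$.
It has exactly one singular point, which is a node, and $\Phi:L_j\to\mathscr C_j$ is the normalization.
\end{prop}

\noindent Proof.
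Let $\tau$ be the involution of the double covering $u_1/u_2:L_j\to\mathbf{CP}^1$.
The bundle $-K_Z|_{L_j}$ is the pullback of $\mathscr O(2)$.
So $\tau$ acts on its sections, and the fixed ones are spanned by $y_0,y_1,y_2$.
The divisors $S_i^+$ and $S_i^-$ meet $L_j$ in single points $a_i\ne\ol a_i$, which form a fiber of the covering.
By \eqref{y34}, $\tau$ carries the zeros of $y_3$ to those of $y_4$, so $\tau^*y_3=cy_4$ with $c\neq0$.
Then $y_3+cy_4$ is fixed by $\tau$, and hence some form
$$
P_j=y_3+cy_4+c_0y_0+c_1y_1+c_2y_2
$$
vanishes on $L_j$.
It vanishes at neither node of $\mathscr T$.

The double covering factors through $\Phi|_{L_j}$, and $\Phi$ separates $a_1$ from $\ol a_1$ since $y_3$ vanishes at only one of them.
So $L_j\to\mathscr C_j$ is birational, and $\mathscr C_j$ has degree $-K_Z\cdot L_j=4=\deg\mathscr T$.
Therefore $\mathscr C_j$ is the whole divisor of $P_j$ on $\mathscr T$.
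As $\mathscr C_j$ is real, we can rescale $P_j$ to be real.
Being rational and of arithmetic genus one, $\mathscr C_j$ has a single singular point, a node or a cusp.
Its preimage in $L_j$ is preserved by $\sigma$, which has no fixed point.
So it is a node.
\proofend

\bigskip
The next proposition is the main step.
The divisor $Y_j$ is the closure of the union of the orbits which emanate from $L_j$.
This idea comes from the Bia\l ynicki-Birula decomposition \cite{BB73}, but we argue directly, since we do not yet know that $Z$ is Moishezon.

\begin{prop}\label{prop-split}
On $Z$ we have $(P_j)=Y_j+\ol Y_j$, where $Y_j$ is an irreducible invariant divisor which is disjoint from $C_1$ and satisfies
\begin{equation}\label{YS}
Y_j|_S=\ol B+\ol A_j+(f_j-A_j).
\end{equation}
\end{prop}

\noindent Proof.
The local coordinates $z$ and $(w-w_j)/z$ of $S$ at $q_j$ have weights $1$ and $-1$, and $L_j$ is a fixed curve transversal to $S$.
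So near each point of $L_j$ there are coordinates in which the action is $(\xi,\eta,\zeta)\mapsto(s\xi,s^{-1}\eta,\zeta)$.
The ideal $(\eta)$ is generated by the germs of weight $-1$, so it does not depend on the coordinates.
Hence the surfaces $\{\eta=0\}$ fit together to a connected smooth germ of a surface $W$ along $L_j$.
It is a union of discs $\{\eta=0,\ \zeta=\text{const}\}$, whose points tend to $L_j$ as $s\to0$.
The invariant map $\Phi$ is constant on each disc, so $P_j$ vanishes on $W$.
Let $Y_j$ be the irreducible component of $(P_j)$ which contains $W$.
It is invariant, as $(P_j)$ is.
General points of $A'_j$ and $\ol A_j$ tend to $q_j$ and $\ol q_j$ as $s\to0$, and therefore
\begin{equation}\label{incl}
A'_j\cup\ol A_j\subset Y_j.
\end{equation}

We show that $Y_j\cap C_1=\emptyset$.
By Prop.\,\ref{prop-node} there is a meromorphic map $(\Phi|_{L_j})^{-1}\circ\Phi$ from $Y_j$ to $L_j$.
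After normalizing $Y_j$ and modifying it over finitely many points, we obtain a morphism $g$ from a smooth compact connected surface to $L_j$.
Since $W$ is smooth, its inclusion in $Y_j$ lifts to the normalization, and so $L_j\subset W$ gives a section of $g$.
By Lemma \ref{lem-irr} a general fiber of $g$ is irreducible.
Its image in $Z$ contains one of the discs, and hence consists of the non-trivial orbit through that disc and finitely many other points.
Thus a dense subset of $Y_j$ tends to $L_j$ as $s\to0$.
By Prop.\,\ref{prop-fs} (iv) this subset avoids a neighborhood of $C_1$, and the claim follows.

Consequently $\ol Y_j$ misses $\ol C_1$, whereas $Y_j$ meets $\ol C_1$ by \eqref{incl}.
So $Y_j$ and $\ol Y_j$ are different components of the real divisor $(P_j)$.
Their degree is at least two, for otherwise $Y_j+\ol Y_j$ would be a member of $|F|$ containing $L_j$.
Since $(P_j)$ has degree four, we get $(P_j)=Y_j+\ol Y_j$.

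This divisor passes through $q_j$ and $\ol q_j$, so Prop.\,\ref{prop-S} gives
$$
Y_j|_S+\ol Y_j|_S=B+\ol B+f_j+\ol f_j.
$$
A component of the right-hand side which meets $\ol C_1$ can lie only on $Y_j$, and one which meets $C_1$ can lie only on $\ol Y_j$.
This accounts for all components except possibly $A'_j$ and its conjugate.
These have multiplicity one, and lie on $Y_j$ and $\ol Y_j$ respectively by \eqref{incl}.
Hence we obtain \eqref{YS}.
\proofend

\bigskip
To state the theorem, let $\nu$ be the birational morphism from $\tilde{\mathscr T}$ which contracts first $\ell_3^+$ and $\ell_4^+$, and then $\Gamma$ and $\ol\Gamma$.
Its target is a rational surface with $c_1^2=8$, on which $\nu(\ell_1^+)$ and $\nu(\ell_2^+)$ are smooth rational curves of self-intersection zero meeting transversally at one point.
So the target is $\mathbf{CP}^1\times\mathbf{CP}^1$.
We denote the classes of these two curves by $\mathscr O(1,0)$ and $\mathscr O(0,1)$ respectively (see \S4.1), and put
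$$
\mathscr N=\nu^*\mathscr O(-1,2-n),\qquad\mathscr N'=\ol{\sigma^*\mathscr N}.
$$
Then $\mathscr N^\vee$ has a section $\gamma$ with divisor
\begin{equation}\label{gamma}
(\gamma)=(\ell_1^++\Gamma+\ell_3^+)+(n-2)(\ell_2^++\Gamma+\ell_3^+).
\end{equation}
By \eqref{uu} we can identify $\mathscr N^\vee\otimes\mathscr N'^\vee$ with $-(n-1)K_{\tilde{\mathscr T}}$ in such a way that $\gamma\ol\gamma=(u_1u_3)(u_2u_3)^{n-2}$.
Finally let $\mathscr C_0$ be the cycle of six rational curves
$$
\mathscr C_0=(u_3u_4)=\Gamma+\ol\Gamma+\ell_3^++\ell_3^-+\ell_4^++\ell_4^-.
$$

\begin{thm}\label{thm-1}
Let $Z$ be a twistor space on $n\mathbf{CP}^2$, $n\ge4$, as in Section 2.
There are non-zero real sections $P_0,P_5,\dots,P_{n+2}$ of $-K_{\tilde{\mathscr T}}$ with the following properties.
(i) There is a bimeromorphic map $\mu$ from $Z$ to the conic bundle $X\subset\mathbf P(\mathscr N^\vee\oplus\mathscr N'^\vee\oplus\mathscr O)$ over $\tilde{\mathscr T}$ defined by
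\begin{equation}\label{c-bdle}
xy=t^2P_0P_5P_6\cdots P_{n+2},\qquad x\in\mathscr N^\vee,\ y\in\mathscr N'^\vee,\ t\in\mathscr O.
\end{equation}
(ii) The divisor of $P_0$ is $\mathscr C_0$.
(iii) The divisor of $P_j$ is a real irreducible curve whose only singularity is one node.
It is the image of the fixed twistor line $L_j$.
(iv) The map $\mu$ lifts $\Phi$, is holomorphic on $Z\setminus C$, and contracts no divisor.
It is equivariant for the action $(x,y,t)\mapsto(s^{-1}x,sy,t)$ and the real structure $(x,y,t)\mapsto(\ol y,\ol x,\ol t)$ on $X$.
\end{thm}

Parts (i)--(iii) are \cite[Theorem 3.1]{Hon07}.
We include (iv) because every conic bundle of this form is rational, so that it is the properties of $\mu$ which tie the particular equation \eqref{c-bdle} to $Z$.

\bigskip\noindent
Proof of Theorem \ref{thm-1}.
Take $P_j$ as in Prop.\,\ref{prop-node}, so that (iii) holds.
Consider the invariant divisor
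$$
\Delta=S_4^+-S_1^++\sum_j(Y_j-S_2^+-S_3^+).
$$
By \eqref{YS}, \eqref{id-B} and \eqref{id-z},
$$
\Delta|_S=H_4-H_1+\sum_j(\ol A_j-A_j)+\sum_j(f_j-f)
=\Big(\frac1z\prod_j\frac{w-w_j}{w}\Big).
$$
Lemma \ref{lem-ext} gives a meromorphic function $h$ of weight $-1$ on $Z$ with $(h)=\Delta$.
On $Z\setminus C$ define sections of $\Phi^*\mathscr N^\vee$ and $\Phi^*\mathscr N'^\vee$ by
$$
x=h\,\Phi^*\gamma,\qquad y=\ol h\,\Phi^*\ol\gamma.
$$
By \eqref{gamma} and Prop.\,\ref{prop-lines} they are holomorphic, with divisors
\begin{equation}\label{xy}
(x)=S_3^++S_4^++\sum_jY_j,\qquad(y)=S_3^-+S_4^-+\sum_j\ol Y_j.
\end{equation}
By Prop.\,\ref{prop-split}, the real meromorphic function $xy/(u_3u_4P_5\cdots P_{n+2})$ on $Z$ has neither zeros nor poles.
So it is a real constant $\rho\ne0$.
Put $P_0=\rho\,u_3u_4$.
Then (ii) holds, and
$$
\mu=(\Phi\,;\,x:y:1)
$$
is a meromorphic map from $Z$ to $X$.
By construction it lifts $\Phi$, is holomorphic on $Z\setminus C$, and respects the actions and the real structures.

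The functions $u_1/u_2$, $w$ and $x/(\gamma t)$ are birational coordinates on $X$, and they pull back to $u_1/u_2$, $w$ and $h$.
By Prop.\,\ref{prop-ac} (ii), general values of the first two determine an irreducible invariant curve in $Z$.
Since $h$ has weight $-1$, this curve has a dense orbit, which $h$ maps bijectively to $\mathbf C^*$.
Hence $\mu$ is bimeromorphic.

It remains to see that no irreducible divisor $D$ is contracted by $\mu$.
There can be only finitely many such $D$, so each is invariant.
The two divisors in \eqref{xy} have no common component, since the components of $(x)$ miss $C_1$ and those of $(y)$ contain it.
So $x$ or $y$ is non-zero at a general point of $D$, and the image of that point has a one-dimensional orbit inside a fiber of $X\to\tilde{\mathscr T}$.
As $\Phi(D)$ is not a point by Prop.\,\ref{prop-lines} (ii), $\mu(D)$ is a surface.
This contradiction completes the proof.
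\proofend

\section{Conventions, and comparison with the original proof}
\noindent
{\bf (4.1)}
In \cite{Hon07} the curve $\nu(\ell_1^+)$ is called a fiber of the second projection.
Read literally, this interchanges our $\mathscr O(1,0)$ and $\mathscr O(0,1)$, and replaces $\mathscr N$ by $\mathscr M=\nu^*\mathscr O(2-n,-1)$.
Parts (i)--(iii) of the theorem hold with that reading too.
Indeed, by \eqref{uu} the product of $\mathscr M$ and its conjugate is again $(n-1)K_{\tilde{\mathscr T}}$.
Multiplying $x$ by a non-zero rational section of $\mathscr N\otimes\mathscr M^\vee$, and $y$ by its inverse, gives a birational map over $\tilde{\mathscr T}$ between the two conic bundles with equation \eqref{c-bdle}.
We have chosen the order for which \eqref{xy} holds.

\bigskip\noindent
{\bf (4.2)}
In \cite{Hon07}, $\mathscr N$ arises as the normal bundle of an exceptional divisor after three successive modifications of $Z$, and $\mathscr C_0$ is found by inspecting the fibers of the resulting morphism.
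Here both come from the single divisor $\Delta$: the equality $\Delta+\Phi^*(\gamma)=(x)$ accounts for $\mathscr N$, and the terms $S_3^++S_4^+$ in $(x)$ account for $\mathscr C_0$.
No direct image sheaf is needed, nor any description of the $U(1)$-action on $n\mathbf{CP}^2$.
The modifications do serve a second purpose in \cite[Section 4]{Hon07}, where they are used to factor the bimeromorphic map into explicit blowing-ups and blowing-downs.
That factorization, like the existence of the twistor spaces \cite[Section 5]{Hon07}, is separate from the theorem and is not treated here.

\begin{thebibliography}{99}

\bibitem{BB73}
A.\,Bia\l ynicki-Birula, {\em Some theorems on actions of algebraic groups}, Ann. of Math. {\bf 98} (1973), 480--497.

\bibitem{Hi81}
N.\,Hitchin, {\em K\"ahlerian twistor spaces}, Proc. London Math. Soc. (3) {\bf 43} (1981), 133--150.

\bibitem{Hon07}
N.\,Honda, {\em Explicit construction of new Moishezon twistor spaces}, arXiv:math/0701278.

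\bibitem{Hon08a}
N.\,Honda, {\em A new series of compact minitwistor spaces and Moishezon twistor spaces over them}, arXiv:0805.0042.

\bibitem{Hon08b}
N.\,Honda, {\em Projective models of the twistor spaces of Joyce metrics}, arXiv:0805.0046.

\bibitem{Hon10}
N.\,Honda, {\em New examples of compact minitwistor spaces and their moduli space}, Osaka J. Math. {\bf 47} (2010), 717--730.

\bibitem{Kr98}
B.\,Kreu\ss ler, {\em On the algebraic dimension of twistor spaces over the connected sum of four complex projective planes}, Geom. Dedicata {\bf 71} (1998), 263--285; arXiv:alg-geom/9607007.

\bibitem{Kr99}
B.\,Kreu\ss ler, {\em Twistor spaces with a pencil of fundamental divisors}, Doc. Math. {\bf 4} (1999), 127--166.

\bibitem{Ku92}
H.\,Kurke, {\em Classification of twistor spaces with a pencil of surfaces of degree 1, Part I}, Math. Nachr. {\bf 158} (1992), 67--85.

\bibitem{LB91}
C.\,LeBrun, {\em Explicit self-dual metrics on $\mathbf{CP}^2\#\cdots\#\mathbf{CP}^2$}, J. Differential Geom. {\bf 34} (1991), 223--253.

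\bibitem{PP94}
H.\,Pedersen and Y.\,S.\,Poon, {\em Self-duality and differentiable structures on the connected sum of complex projective planes}, Proc. Amer. Math. Soc. {\bf 121} (1994), 859--864.

\end{thebibliography}

\end{document}
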